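# A polyhedral Gömböc with fewer than 900 faces, and the mechanical complexity of monostatic polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a homogeneous convex polyhedron with at most 893 faces and only two equilibria. The previous record was 56,946 faces, and our proof needs no computer. We also determine the mechanical complexity of all but finitely many equilibrium classes. Finally, we show that every combinatorial type has a homogeneous realization with an equilibrium on every face, edge and vertex.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a convex polyhedron and $c$ an interior point. A point $p\in\partial P$ is an *equilibrium* with respect to $c$ if $\langle p-c,q-p\rangle\le0$ for all $q\in P$. It is *nondegenerate* if it lies in the relative interior of the face exposed by $p-c$. It is then *stable*, a *saddle* or *unstable* according as that face has dimension 2, 1 or 0. We call $P$ *homogeneous* when $c$ is its centroid.

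As in [4], we consider polyhedra whose equilibria are all nondegenerate. If $P$ has $f$ faces, $v$ vertices, $S$ stable and $U$ unstable equilibria, then it has $S+U-2$ saddles. Its *mechanical complexity* is $2(f+v-S-U)$, the number of faces, edges and vertices that carry no equilibrium. Let $C(S,U)$ be the least complexity of a homogeneous polyhedron with given $S$ and $U$.

Domokos, Kovács, Lángi, Regős and Varga [4] determined $C(S,U)$ for $S,U\ge2$. We address three problems that they left open.

**The Gömböc class.** Várkonyi and Domokos [10] constructed a smooth homogeneous body with $S=U=1$, and [4] offers a prize for the value of $C(1,1)$. Lángi [7] proved that polyhedral examples exist. The smallest previously known one, due to Schettini Gherardini [9], has 56,946 faces. It is certified by computer and gives $C(1,1)\le341{,}664$. That paper asks whether fewer than 1000 faces are possible.

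**Theorem 1.** *There is an explicit homogeneous convex polyhedron with at most 893 faces and exactly two equilibria, both nondegenerate. In particular, $C(1,1)\le5346$.*

**The other monostatic classes.** For $k\ge4$, [4] proves that $C(1,k)$ and $C(k,1)$ are at least $2\lceil k/2\rceil+2$, and that they exceed this bound by at most 90 and 60 respectively. No exact value was known for any class with $S=1$ or $U=1$; see the survey [8].

**Theorem 2.** *For every $k$, both $C(1,k)$ and $C(k,1)$ are at least $2\lceil k/2\rceil+4$. For all sufficiently large $k$,*
$$C(1,k)=C(k,1)=2\lceil k/2\rceil+4 .$$

Together with [4], this determines $C(S,U)$ for all but finitely many pairs $(S,U)$.

**Prescribed combinatorial type.** Section 5.1 of [4] asks whether every combinatorial type has a homogeneous realization of complexity zero. This was known for suitable inhomogeneous mass distributions [4, 6].

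**Theorem 3.** *Every combinatorial type of convex polyhedron has a homogeneous realization with an equilibrium on every face, edge and vertex.*

We also answer negatively the related centering problem of Lángi [6, Problem 1]. We do not determine $C(1,1)$, and the threshold in Theorem 2 is not explicit. The three proofs are independent.

## 2. Proof of Theorem 1

The polyhedron is symmetric in the planes $x=0$ and $y=0$, so we describe its quarter $x,y\ge0$. Its two symmetric sections are polygons along which the distance from the centroid decreases from top to bottom, as in the spiral of Conway and Guy [3]. They are joined by long thin faces. Put
$$d=0.005,\quad \sigma=0.019,\quad R=1.25375,\quad A=\sqrt{\sigma^2+d^2}=0.019646\ldots,\quad \gamma=\arctan(d/\sigma),$$
and let $n(\theta)=(\sin\theta,\cos\theta)$ and $t(\theta)=(\cos\theta,-\sin\theta)$.

We first show that the polyhedron has two equilibria with respect to every point
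$$c=(0,0,-s),\qquad 0.019\le s\le0.032. \tag{1}$$
We then show that its centroid is such a point. In planar formulas, $c$ means $(0,-s)$.

### 2.1 Two polygons

Choose $\arcsin\frac35=\varphi_0<\dots<\varphi_{96}=\pi$ so that the numbers $\tan\frac{\varphi_j-\gamma}2$ form a geometric progression. Its ratio is less than $1.0391<1+2A$, and $\cos\varphi_{40}>-0.16$.

Choose
$$0=\theta_0<\dots<\theta_{66}=\arccos 0.28<\dots<\theta_{120}=\pi-\arcsin\tfrac35$$
so that the numbers $\tan\frac{\theta_i+\gamma}2$ form one geometric progression for $i\le66$ and another for $i\ge66$. Both ratios are less than $1.0313<1+2A/R$.

Let $D$ be the polygon in the $xz$-plane given by $x\ge0$ and $\langle(x-d,z),n(\varphi_j)\rangle\le1$ for all $j$. Its *side $j$* has normal $n(\varphi_j)$.

The *ridge* is the part with $y\ge0$ and $z\ge-1$ of the boundary of the region
$$\{(y,z):\langle(y+d,z),n(\theta_i)\rangle\le R\text{ for all }i\}$$
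in the plane $x=0$. Its lowest point $J$ has $J_z=-1$ and $J_y\ge\sqrt{R^2-1}-d>0.751$.

If $0<a<b<\pi$ and $\tan\frac b2\le(1+2\epsilon)\tan\frac a2$, the subtraction formula gives
$$\tan\tfrac{b-a}2<\epsilon\min(\sin a,\sin b).$$
So each vertex between two sides is at distance less than
$$\begin{aligned}A\sin(\varphi_j-\gamma)&=\sigma\sin\varphi_j-d\cos\varphi_j,\\ \text{respectively}\quad A\sin(\theta_i+\gamma)&=\sigma\sin\theta_i+d\cos\theta_i,\end{aligned} \tag{2}$$
from the point where the adjacent side $j$ of $D$, respectively side $i$ of the ridge, touches its circle. In particular, side 0 of the second polygon does not reach $y\ge0$.

By (1) and (2), a point $P$ with $x>0$ on side $j$ of $D$, and a point $X$ on side $i$ of the ridge, satisfy
$$0.01\cos\varphi_j-0.051\sin\varphi_j<\langle P-c,t(\varphi_j)\rangle<0, \tag{3}$$
$$-0.01\cos\theta_i-0.051\sin\theta_i<\langle X-c,t(\theta_i)\rangle<0. \tag{4}$$
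The left inequality in (3) is asserted only for $j\ge1$. The right inequalities say that the distance from $c$ increases strictly as one moves up either polygon.

### 2.2 The polyhedron

Let $o(x)=(0.015x-d,\,-0.08x)$ and $\rho(x)=R-0.67x$. For $0\le i\le66$, define the half-space
$$F_i:\quad \langle(y,z)-o(x),n(\theta_i)\rangle\le\rho(x).$$
Its outer normal is $(\mu_i,\sin\theta_i,\cos\theta_i)$, where
$$\mu_i=0.67-0.015\sin\theta_i+0.08\cos\theta_i\ge\mu_{66}=0.678 .$$
The inequality $F_0$ is the inequality of side 0 of $D$. For $i\ge1$, write $F_i$ as $y\le w_i(x,z)$, and put $w_N=\min_{1\le i\le66}w_i$.

Where $z+0.08x\le0.28\rho(x)$, this minimum is attained only by $w_{66}$. Since $x\le1.0052$ on $D$,
$$\text{only } w_{66}\text{ attains the minimum on } D\cap\{z\le0.08\}. \tag{5}$$

Let $\ell(x,z)=0.67-0.015x-0.08z$. Then
$$0.96(\ell-w_{66})=0.6636x+0.2032z-0.60575. \tag{6}$$
This function increases along the sides of $D$ from $(0,-1)$ up to $z=0$. It is negative at $z=-0.23$ and positive at $z=-0.2$.

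Lift the boundary arc from its zero down to $(0,-1)$ to the plane $y=\ell$, and call the result the *seam*. The seam runs from a point $Q\in\partial F_{66}$, with $-0.23<Q_z<-0.2$, to $J'=(0,0.75,-1)$. On the seam, $0.67\le y\le0.75$.

Let $X^*$ be the lower end of side 66 of the ridge. The projection of the segment $X^*Q$ cuts $D$ into an upper polygon $D_N$ and a lower polygon $D_S$. Define a function $w$ on $D$ as follows.

- On $D_N$, let $w=w_N$.
- On $D_S$, let $w(x,z)$ be the largest $y$ such that $(x,y,z)$ lies in the convex hull of the seam and the ridge arc $X^*J$.

Both pieces are concave, are at most $w_{66}$, and equal $w_{66}$ on the cut. Hence $w$ is concave.

The function $w$ is also nonincreasing in $x$. By concavity it suffices to check this at $x=0$. There it follows from $\mu_i>0$ and from the fact that the seam has $y<J_y$. Therefore
$$K=\{(x,y,z):(|x|,z)\in D,\ |y|\le w(|x|,z)\}$$
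is a convex polyhedron.

**Counting faces.** The sides of $D$ give 193 faces. Each quarter has at most 66 faces over $D_N$.

A face over $D_S$ contains two vertices of the ridge or two of the seam, and so contains an edge of one of them. There are 54 ridge edges below $X^*$. The seam lies over sides $41,\dots,96$ of $D$, and its last edge is not on the graph of $w$, because $J'$ is not. This leaves at most 55 seam edges. Thus
$$f\le193+4(66+54+55)=893 .$$

### 2.3 The equilibria

Assume (1). Let $p=(x,y,z)$ be an equilibrium with $x,y\ge0$, and put $u=p-c$.

If $x=0$, then (4) shows that $p$ is the top vertex or the point $(0,0,-1)$. These are nondegenerate unstable and stable equilibria, respectively.

If $x>0$ and $y<w(x,z)$, then moving up along $\partial D$ increases the distance from $c$ to first order, by (3). It remains to exclude points with $x>0$ and $y=w(x,z)$.

**Case 1: $(x,z)\in D_S$.** Write $p=(1-\lambda)X+\lambda Y$, with $X$ on the ridge, $Y\ne J'$ on the seam, and $\lambda>0$. The seam leaves $Y$ towards $J'$ in a direction
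$$T=(\cos\varphi,\ -0.015\cos\varphi+0.08\sin\varphi,\ -\sin\varphi),\qquad\cos\varphi<0 .$$
By (3) and $Y_y\ge0.67$, we have $\langle Y-c,T\rangle>0$. So the distance from $c$ increases along the seam to $J'$. It increases further from $J'$ to $J$, and then up the ridge. In particular, $|X-c|\ge|Y-c|$.

Since $Y$ lies in the face exposed by $u$, we have $\langle u,T\rangle\le0$. Hence $\lambda<1$ and $\langle X-c,T\rangle<0$. The latter inequality gives $X_z>0.08X_y-s>0.028>A$. By (2), the ridge therefore leaves $X$ downwards in a direction $T'=(0,t(\theta))$ with $\cos\theta>0$.

Now $u\perp X-Y$ and $|X-c|\ge|Y-c|$, so $\lambda\ge\frac12$. Also
$$\langle Y-c,T'\rangle\ge0.67\cos\theta+0.168\sin\theta .$$
Together with (4), this gives $\langle u,T'\rangle>0$. That is impossible, since $X$ also lies in the face exposed by $u$.

**Case 2: $(x,z)\notin D_S$.** The vector $u$ is a nonnegative combination of the normals of the constraints active at $p$. These normals have the form $(\mu_i,\pm\sin\theta_i,\cos\theta_i)$, or $(\sin\varphi_j,0,\cos\varphi_j)$ with $|\cot\varphi_j|\le\frac43$. They all lie in the convex cone $\{\nu:\nu_x\ge0.678\,|(\nu_y,\nu_z)|\}$, and hence so does $u$.

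If $x\le0.568$, then $|o(x)-c|<0.0324$, and we obtain
$$x\ge0.678\,(R-0.67x-0.0324).$$
This gives $x>0.569$, a contradiction. Thus $x>0.568$ and $\rho(x)<0.697R$.

Let $i\ge1$ be the largest index for which $F_i$ is active, and put $T=(0,t(\theta_i))$. The constraint $F_{i-1}$ and the bound (2), scaled by $\rho(x)/R$, give
$$\langle u,T\rangle>(0.015x-1.697d)\cos\theta_i+(0.08x-s-0.697\sigma)\sin\theta_i>0 .$$
The only active normals that can have positive inner product with $T$ come from sides $j$ of $D$ with $\cos\varphi_j<0$. So such a side is active; take the largest such $j$.

Then $z<0.02$. By (5), $F_{66}$ is the only active $F_i$, and $y=w_{66}(x,z)>0.5$. Its normal $(0.678,0.96,0.28)$ therefore has coefficient greater than $0.5$ in $u$. The other active normals have nonpositive inner product with the direction $t(\varphi_j)$ in the $xz$-plane. Consequently
$$\langle(x,z)-c,t(\varphi_j)\rangle\le0.5\,(0.678\cos\varphi_j-0.28\sin\varphi_j),$$
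which contradicts (3).

### 2.4 The centroid

Let $V_\pm$ be the volume of $K\cap\{\pm z\ge0\}$, and let $M_\pm$ be the integral of $|z|$ over that set. By symmetry, the centroid is $(0,0,-s)$ with $s=(M_--M_+)/(V_-+V_+)$. We claim that
$$\begin{aligned}1.189&\le M_-\le1.233,& 2.82&\le V_-\le3.01,\\ 1.069&\le M_+\le1.079,& 2.5&\le V_+\le2.68.\end{aligned} \tag{7}$$
These bounds give $0.0193<s<0.031$, so (1) holds.

**Lower half, lower bounds.** For $0\le\zeta\le1$, put
$$a=d+\sqrt{1-\zeta^2},\qquad b=\sqrt{R^2-\zeta^2}-d,\qquad e=\ell(a,-\zeta).$$
For $z\le0$ we have $w\ge\min(\ell,w_{66})$. By (6), the section $z=-\zeta$ therefore contains the hexagon with vertices $(0,\pm b)$ and $(\pm a,\pm e)$, provided that $e$ is decreased by $0.064$ when $\zeta\le0.23$. This correction costs at most $0.0035$ in moment and $0.03$ in volume.

The uncorrected hexagon has area $2a(b+e)$. With $\tau=\sqrt{R^2-1}$,
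$$\begin{aligned}\int_0^1 2\zeta a(b+e)\,d\zeta={}&\frac{(2+\tau^2)R-\tau^4\log\frac{1+R}\tau}4+\frac23(0.664925)-0.0075+0.01\pi\\&+0.01\Big(\frac{R^3-\tau^3}3+\frac{0.664925}2+\frac{0.065}3\Big)=1.1927\ldots\end{aligned}$$
Using $\sqrt{R^2-\zeta^2}\ge R-\zeta^2/2$ and $a\ge\sqrt{1-\zeta^2}$, we also get $\int_0^12a(b+e)\,d\zeta>2.85$. The lower bounds on $M_-$ and $V_-$ follow.

**Lower half, upper bounds.** Put $\xi=\max(|x|-d,0)$ and $\eta=\max(2|y|-\frac32,0)$, and let
$$B=\{\xi+\eta\le1,\ \ z^2\le(1-\xi-\eta)(1+\xi+\eta/4)\}.$$
The square root of the product is concave and decreasing in $(\xi,\eta)$, so $B$ is convex. Its section $x=0$ contains all points with $y^2+z^2\le\frac{25}{16}$ and $|z|\le1$.

Stretch $B$ by the factor $1.002$ in $y$ and by $1.0002$ in $x$ and $z$. By (2), the stretched body contains the ridge arc $X^*J$ and the set $\{(x,z)\in D,\ |y|\le\frac34\}$. Moreover, $w_{66}<\frac34$ on $\partial D$ between $Q$ and $z=0$. So the stretched body contains the lower half of $K$.

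The lower half of $B$ has moment
$$1+\frac7{32}+\frac{4d}3\cdot\frac{49}{32}<1.229 .$$
Jensen's inequality, with weight $\sqrt{1-\xi-\eta}$, bounds its volume by
$$\frac{3\pi}4+\frac8{15}\sqrt{\frac{19}{14}}+5d<3.0026 .$$
Multiplying by the stretching factors gives the upper bounds on $M_-$ and $V_-$.

**Upper half.** Put $H=R-\frac34x$ and $\Omega=\{0\le x\le1.005,\ 0\le z\le H\}$. The planes $\partial F_i$ are tangent to the cone $y=W(x,z)$, where
$$W=0.015x-d+\sqrt{(H-z)(H+z+0.16x)} .$$
On $\Omega$ we have $0.16x/(H+z)\le0.3216$. Hence
$$W_0+0.9W_1+W_2\le W\le W_0+W_1+W_2,$$
where the three terms and their integrals are as follows. The one-dimensional integrals are over $[0,1.005]$, and the values are rounded.

| term | $4\iint_\Omega zW_k$ | $4\iint_\Omega W_k$ |
|---|---|---|
| $W_0=\sqrt{H^2-z^2}$ | $\frac43\int H^3=1.07037$ | $\pi\int H^2=2.5772$ |
| $W_1=0.08x\sqrt{\frac{H-z}{H+z}}$ | $0.32(1-\frac\pi4)\int xH^2=0.02067$ | $0.32(\frac\pi2-1)\int xH=0.0693$ |
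| $W_2=0.015x-d$ | $2\int W_2H^2=0.00083$ | $4\int W_2H=0.0051$ |

Let $\Omega'$ be the part of $\Omega$ where $x-d\ge0.6$ and $(x-d)^2+z^2\ge1$. Its area is $\frac12-\arctan\frac12$, and on it $W_0\le W\le1.15W_0+0.011\le0.586$. The identity
$$H^2-1+(x-d)^2=\big(\tfrac54(x-d)-\tfrac34\big)^2$$
gives $4\iint_{\Omega'}zW_0=\frac1{60}$ and $4\iint_{\Omega'}z=\frac1{15}$. Therefore
$$1.0698\le4\iint_{\Omega\setminus\Omega'}zW\le1.0753,\qquad 2.55\le4\iint_{\Omega\setminus\Omega'}W\le2.652. \tag{8}$$

We have $w\ge W$ on $\Omega\setminus\Omega'\subset D$. Indeed, $W$ is affine along each ruling of the cone, while $w$ is concave. The inequality holds where the ruling meets $x=0$. It also holds where the ruling leaves $D$, because that point has $z\ge-0.08x>Q_z$ and so lies in $D_N$. Thus (8) gives the lower bounds on $M_+$ and $V_+$.

For the upper bounds there are three corrections to (8).

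1. Where $z+0.08x\ge0.28\rho$, the boundary of $K$ is within $1.000123\rho$ of $o(x)$, by (2). Elsewhere, convexity in $z$ gives
$$w-W\le w_{66}-W\le\frac\rho{24}\Big(1-\frac{z+0.08x}{0.28\rho}\Big).$$
Together these add at most $0.00268\int\rho^3<0.0024$ to the moment and $0.0242\int\rho^2<0.022$ to the volume.
2. The part of $D\cap\{z\ge0\}$ outside $\Omega\setminus\Omega'$ has area less than $0.00018$. On it, $z<0.81$ and $w<1.26$. It adds less than $0.0008$ to the moment and $0.001$ to the volume.
3. Replacing $W$ by $\max(W,0)$ adds less than $10^{-6}$ to each, since $W\ge-d$ and $W<0$ implies $H-z<d^2$.

This proves (7). Finally, $v\le2f-4$ gives $C(1,1)\le2(3\cdot893-6)=5346$. ∎

## 3. Proof of Theorem 2

In this section the reference point is the origin. The map $p\mapsto p/|p|^2$ matches the equilibria of $P$ with those of its polar $P^\circ$. It preserves nondegeneracy and exchanges stable and unstable equilibria [4, Lemma 4].

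The *foot* of a face is the projection of the origin onto its plane. If every vertex is nondegenerately unstable and no foot lies on the boundary of its face, then all equilibria are nondegenerate.

### 3.1 The lower bound

Suppose that $U=1$. At each vertex $a$ that is not an equilibrium, choose an edge $ab$ with $\langle a,b-a\rangle>0$. The distance from the origin increases along these edges, so they form a spanning tree. The remaining edges form a spanning tree of the dual graph, which has at least two leaves. So at least two faces have all their edges but one chosen.

Such a face cannot be a stable triangle. If a face with interior foot $p$ contains the chosen edge $ab$, then $\langle p-a,b-a\rangle<0$, so its angle at $a$ is obtuse. A triangle has at most one obtuse angle.

Let $|F|$ be the number of sides of a face $F$. Since $\sum_F(|F|-2)=2v-4$, we obtain $S\le2v-6$. Thus $v\ge\lceil S/2\rceil+3$. As $f\ge S$, the complexity is at least $2\lceil S/2\rceil+4$. Polarity gives the case $S=1$.

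To attain the bound, we construct monostable polyhedra in which every vertex is unstable and all but two vertices have degree three.

### 3.2 Splitting unstable vertices

At an unstable vertex $v$, write the normals of the incident faces as $v/|v|+\kappa_iu_i$, with $\kappa_i>0$ and unit vectors $u_i\perp v$. The *directions* $u_i$ are distinct and positively span $v^\perp$. Fix a sufficiently small absolute constant $\delta>0$.

- The vertex is *straight* if every $u_i$ is within $\delta$ of one of two opposite unit vectors.
- The vertex is an *end* if the angles between consecutive directions are all acute, except for one, which is obtuse.

**Lemma 4.** *Let $P$ be nondegenerate with all vertices unstable, and suppose that $P$ (respectively $P^\circ$) has its centroid at the origin. Any collection of the following replacements can be made simultaneously, preserving these properties and the number of stable faces.*

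*(A) Replace a straight vertex by two new faces and by vertices of degree 3.*

*(B$_m$), for $m=3$ or $4$. Replace an end by $m$ new faces, one end of degree $m+1$, and vertices of degree 3.*

*Proof.* A *pattern* consists of a polygon $\Lambda=\{p\in\mathbb R^2:\langle p,u_i\rangle\le b_i\}$, with one side for each direction, and points $a_1,\dots,a_m$. Its *cells* are the parts of $\Lambda$ on which a given $\langle a_l,p\rangle$ is largest. We require the cells to be two-dimensional, and we require the following.

1. No $a_l$ lies in its own closed cell.
2. Each vertex of the subdivision lies in the interior of $\operatorname{conv}\{a_l\}+\operatorname{cone}\{u_i\}$, taken over its incident cells and sides.
3. At each vertex other than $0$, the incident cells and sides number three in total.

Our patterns come from discs through $0$ with centres $a_l$. Condition 2 holds automatically in two situations:

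- at a corner of $\Lambda$ between consecutive tangents to the disc of its cell;
- where a cell boundary meets a common tangent of the two corresponding discs, since their radical axis bisects the tangent segment.

*Pattern A.* Let the directions be close to $(0,\pm1)$. Take the unit discs centred at $a_1=(-1,1)/\sqrt2$ and $a_2=-a_1$. Make the lower sides tangent to the first disc and the upper sides tangent to the second.

Put $h=1-1/\sqrt2$. On bounded sets, $\Lambda$ is close to the strip $|p_2|\le h$, so both centres lie outside it. The cell boundary ends near $\pm(h,h)$, where condition 2 is immediate. At each of the two far corners, both sides point towards the projections of the relevant centre onto their lines, which is condition 2. Every other corner lies between consecutive tangents to one disc.

*Pattern B.* Rotate so that the directions have arguments $-\frac\pi2=\omega_1<\dots<\omega_k$, with the obtuse gap following $\omega_k$. Then $\omega_2<0$ and $\frac\pi2<\omega_k<\pi$. Choose $j$ with $\omega_j\le0<\omega_{j+1}$. For small $\eta>0$, give three centres the arguments
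$$\alpha_1=\tfrac\pi2-\eta,\qquad\alpha_2=\tfrac\pi2+\omega_{j+1},\qquad\alpha_3=\pi+\eta .$$
Choose their lengths so that discs 1 and 2 have a common tangent with outer normal $u_j$, and discs 2 and 3 have one with outer normal $u_{j+1}$. Put $b_1=0$. Make sides $2,\dots,j$ tangent to disc 1, and sides $j+1,\dots,k$ tangent to disc 3.

A disc whose centre has argument $\alpha$ touches its tangent of normal argument $\omega$ at a point of argument $(\alpha+\omega)/2$. These arguments increase along our sequence of tangencies and lie in $(0,\pi)$. So the tangents form a convex chain in the upper half-plane, from the positive to the negative horizontal axis, and side 1 closes it.

The cells are sectors at $0$, and each dividing ray lies between the two tangency points on its common tangent. For small $\eta$, the dividing rays therefore have arguments less than $(\alpha_2+\omega_j)/2<\alpha_1$ and $(\alpha_3+\omega_{j+1})/2<\alpha_2$, respectively. The third centre lies below the axis. This proves condition 1.

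At each corner on side 1, the adjacent centre projects to a tangency point on one side, and to the midpoint of its disc's chord on side 1. This gives condition 2 there. At $0$, the arguments $\alpha_1,\alpha_2,\alpha_3,\frac{3\pi}2$ have three acute gaps and one obtuse gap. This gives condition 2 at $0$, and also the end property.

For $m=4$, insert a further disc through $0$, tangent to side $j$, whose centre has argument between $\alpha_1$ and $\alpha_2$. The same checks apply.

*Realizing the patterns.* Represent each face by the vector $g$ for which its plane is $\langle g,\cdot\rangle=1$. We can prescribe arbitrary small errors in all the incidence equations $\langle g,v\rangle=1$, by an ordering argument of Steinitz.

Indeed, the incidence graph is planar and bipartite, so its nodes can be ordered with each having at most three earlier neighbours. These neighbours are linearly independent. Move each vertex or face in turn to the nearest solution of its equations. The displacements are continuous and of the same order as the errors.

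At each displaced vertex $v$ that is to be split, write nearby points as $(1-\epsilon^2t)v+\epsilon|v|p$, with $p\perp v$. Prescribe the errors $-\epsilon\kappa_ib_i$ at this vertex, and zero errors at the vertices that are not split. Then add the half-spaces $t\ge\langle a_l,p\rangle$. As $\epsilon\to0$, the rescaled constraints converge to
$$p\in\Lambda,\qquad t\ge\max_l\langle a_l,p\rangle .$$

The simple vertices of this limit persist. The vertex at $0$ in pattern B also persists, because all its planes pass exactly through $v$. The vertical edges continue as the old edges. So we obtain a polyhedron with the stated combinatorics.

In these coordinates, the feet of the new faces have $p\to a_l$. After rescaling by $1/\epsilon$, the planar section of the normal cone at a new vertex converges to the set in condition 2, and the radial direction converges to $p$. For small $\epsilon$, the new feet are therefore outside their faces, and the new vertices are nondegenerately unstable. The old faces and the unsplit vertices keep their status by continuity.

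*Restoring the centroid.* Apply this construction, with the same $a_l$ and $b_i$, to $P-c$ (respectively to $(P^\circ-c)^\circ$), for $c$ in a small closed ball about $0$. All the conditions are strict, so the construction works uniformly and continuously in $c$.

The centroid of the result (respectively of its polar) is $-c+o(1)$, uniformly as $\epsilon\to0$. By Brouwer's theorem, it vanishes for some $c$. ∎

### 3.3 A starting polyhedron

Spirals were used by Dumitrescu and Tóth [5] to obtain inhomogeneous monostable polyhedra close to a ball. We need one whose centroid can be controlled.

**Lemma 5.** *There is a nondegenerate polyhedron $P$, inscribed in the unit sphere, with exactly one stable face, two ends, and all other vertices straight. It can be chosen so that $P$ has its centroid at the origin, and it can be chosen so that $P^\circ$ does.*

*Proof.* Let $Z\subset\mathbb S^2$ be closed and let $x\notin Z$. Call the points of $Z$ nearest to $x$ its *contacts*. Call $x$ *critical* if $0$ is in the convex hull of the unit tangent vectors pointing from $x$ to its contacts. For an inscribed polyhedron, a closed face contains its foot exactly when its unit normal is critical for the vertex set.

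**Step 1: the spirals.** For $a\in[\pi,2\pi]$, let $f_a$ be the indicator function of $[-a,a]$ convolved with a fixed narrow even mollifier. Put $F(\theta)=\int_0^\theta f_a$ and
$$\lambda(\theta)=\epsilon F(\theta)+\beta\theta,\qquad0<\beta\le\epsilon\ll1 .$$
Let $\Gamma(\theta)$ be the point of longitude $\theta$ and latitude $\lambda(\theta)$, for $|\theta|\le T$, where $\lambda(T)=\pi/2$. This is a smooth embedded arc from pole to pole. It is invariant under the half-turn about the first coordinate axis. The function
$$m(\theta)=\big(\lambda'(\theta)^{-2}+\cos^{-2}\lambda(\theta)\big)^{-1/2}$$
is even and strictly decreasing in $|\theta|$, and it vanishes at $\pm T$.

**Step 2: the only critical point of $\Gamma$ is $x_0=(-1,0,0)$.** A point $x\notin\Gamma$ lies on a meridian between $\Gamma(\theta_x-\pi)$ and $\Gamma(\theta_x+\pi)$, where parameters beyond $\pm T$ denote the poles. A shortest geodesic from $x$ to $\Gamma$ does not cross $\Gamma$, and it ends orthogonally or at a pole. So each contact is either *lower*, with parameter in $[\theta_x-\pi,\theta_x)$, or *upper*, with parameter in $(\theta_x,\theta_x+\pi]$.

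By Clairaut's relation, the direction from $x$ to a contact $\Gamma(\theta)$ has eastward component $\pm m(\theta)/\cos(\operatorname{lat}x)$. The sign is $+$ for lower contacts and $-$ for upper ones.

Suppose first that all contacts have $\theta\ge0$. Then the upper directions point into the north-west quadrant; let $\alpha<\pi/2$ be their largest angle from north. Every lower contact has a larger value of $m$ than every upper contact. So the lower directions have bearings, measured eastwards from north, in $(\alpha,\pi-\alpha)$. All bearings then lie in $[-\alpha,\pi-\alpha)$, and $x$ is not critical. The conclusion is immediate if only one kind of contact occurs. The case in which all contacts have $\theta\le0$ is symmetric.

Otherwise, all contacts have $|\theta|\le2\pi$. There the two arcs are $O(\epsilon)$-close to the equator in $C^2$, so each carries at most one contact. At a critical point the two directions are opposite, and hence the two values of $m$ agree. The contacts are thus $\Gamma(\pm\theta)$, and their midpoint is $x_0$. Conversely, $x_0$ is critical by symmetry.

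**Step 3: making room for the stable face.** Remove from $\Gamma$ an open disc about $x_0$ of radius slightly greater than $\operatorname{dist}(x_0,\Gamma)$. This deletes two short parameter intervals, $(p,q)$ and $(-q,-p)$, with $0<p<q$. Call what remains $\Gamma'$, and call the four new endpoints *corners*. The remaining arcs leave the disc transversally.

We claim that no point $x\ne x_0$ in a fixed small neighbourhood of $x_0$ is critical for $\Gamma'$. Such a point would need both lower and upper contacts. Chords of two different discs, with endpoints outside the interiors of both, cannot cross properly. Apply this to the two diagonals joining the corners. It follows that all contacts lie on the same side of the gaps.

By symmetry, assume that the lower contacts have $-p\le\theta<0$ and the upper ones have $\theta\ge q$. The eastward components of their directions, multiplied by $\cos(\operatorname{lat}x)$, are at least $m(p)$ and at least $-m(q)$, respectively. At a corner this follows from one-sided minimality of the distance. The directions are nearly south and nearly north, and $m(p)>m(q)$, so they lie in an open half-plane. This proves the claim.

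All circles through three points of $\Gamma$ have radius at least some $r_0>0$. Criticality passes to limits as long as the distance to the set stays bounded below. So, if the gaps are short enough, $x_0$ is the only critical point of $\Gamma'$ at distance at least $r_0$ from $\Gamma'$.

**Step 4: sampling.** Let $P_a$ be the convex hull of a fine symmetric sample of $\Gamma'$ that includes the poles and the corners. All choices can be made uniformly and continuously in $a$.

For a fine enough sample, the normal of any face that contains its foot is close to $x_0$, by Step 3. By transversality, the vertices of such a face are corners. So it is the rectangle spanned by the four corners, and its foot is its centre. All vertices are unstable because $P_a$ is inscribed. Hence $P_a$ is nondegenerate and $S=1$.

Consider two consecutive sample points, possibly across a gap. The small disc having them as a diameter contains no other sample point, so they span a saddle edge. These $v-1$ edges account for all the saddles.

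The directions at a vertex point to the centres of empty discs of radius at least $r_0$. Their components towards the neighbouring sample points are therefore at most $o(1)$ as the gaps and the mesh shrink. It follows that every vertex other than the poles is straight.

At a pole, the two faces along the saddle edge have nearly opposite directions. Along every other edge, the two circumcentres lie on the same side of the edge, on its perpendicular bisector, so their directions form an acute angle. The poles are thus ends.

**Step 5: the centroid.** By symmetry, the centroids of $P_a$ and $P_a^\circ$ lie on the first axis. It suffices to show that each changes sign between $a=\pi$ and $a=2\pi$.

As $\beta\to0$, the spiral converges to the set $Z$ obtained from the sphere by removing the belt
$$\epsilon F(\theta-\pi)<\text{latitude}<\epsilon F(\theta+\pi),\qquad\text{longitude}=\theta+\pi .$$
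Write its width as $\epsilon W(\theta)$. Its boundary curves have slope $O(\epsilon)$.

Consider a point of the belt at meridian distances $t$ and $t'$ from the two boundary curves. There the radial functions of $\operatorname{conv}Z$ and of its polar are
$$1-\tfrac12tt'+O(\epsilon^4)\qquad\text{and}\qquad1+\tfrac12\min(t,t')^2+O(\epsilon^4).$$
For the first, compare with the meridian chord and with the plane of the largest empty disc about the midpoint of the meridian arc. The second radial function is exactly $1/\cos\operatorname{dist}(\cdot,Z)$. Both functions equal 1 on $Z$.

The first moments of the two bodies along the axis are therefore $\epsilon^3I/12+O(\epsilon^5)$ and $-\epsilon^3I/24+O(\epsilon^5)$, where
$$I=\int_{\mathbb R}W(\theta)^3\cos\theta\,d\theta .$$
Without mollification, $I=2\int_0^{2\pi}t^3\cos t\,dt=24\pi^2$ for $a=\pi$, and $I=-24\pi^2$ for $a=2\pi$.

Choose the width of the mollifier, then $\epsilon$, then $\beta$, then the gaps, and then the mesh sufficiently small. The signs persist, and the intermediate value theorem gives a suitable $a$ for $P_a$ and a suitable $a$ for $P_a^\circ$. ∎

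### 3.4 Conclusion

Take $P$ from Lemma 5. Apply (A) at every straight vertex and (B$_3$) at both ends. Then repeatedly apply (B$_3$) or (B$_4$) at one end.

These operations add three and four faces, respectively. So every sufficiently large $f$ can be reached, with either operation as the last one. All vertices then have degree 3, except for two of degrees $(4,4)$ or $(4,5)$.

Euler's formula gives $U=v=2f-6$ or $U=v=2f-7$, and we have $S=1$. Every large $U$ occurs in this way, with complexity
$$2(f-1)=2\lceil U/2\rceil+4 .$$
This proves the formula for $C(1,k)$. For $C(k,1)$, use the versions of both lemmas in which the polar is centred, and take the polar at the end. ∎

## 4. Proof of Theorem 3

By the circle packing theorem [2], every combinatorial type has a *Koebe realization*: one whose edges are all tangent to the unit sphere. It is unique up to projective maps that preserve the sphere. Its vertices and faces correspond to two mutually orthogonal circle packings.

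Project stereographically from the tangency point of one edge. After a similarity, the circles of its two vertices become the lines $w_1=\pm1$, and the circles of its two faces become the lines $w_2=\pm L$. The other vertex circles have their centres in $|w_2|\le L$, and both extreme values occur.

Translate the pattern by $(\tau,0)$, where $|\tau|\le\frac12$, and shrink it by a large factor $h$. Projecting back gives a Koebe realization $P$ with the origin in its interior. Two of its vertices are $(h/(\tau\pm1),0,1)$. A planar circle with centre $w$ and radius $r$ gives the vertex
$$\frac{(2w,\ |w|^2-r^2-1)}{|w|^2-r^2+1}.$$

Apply the linear map $(x,y,z)\mapsto(x/h,hy,z)$. The image of $P$ is within Hausdorff distance $O(h^{-2})$ of the tetrahedron with vertices $(1/(\tau\pm1),0,1)$ and $(0,\pm2L,-1)$. So the centroid of the image is
$$\Big(\frac{\tau}{2(\tau^2-1)},0,0\Big)+O(h^{-2}).$$
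Choose $\tau$ so that its first coordinate is exactly zero. Then the centroid $c$ of $P$ satisfies $|c|=O(h^{-2})$.

On the other hand, there is a constant $\kappa>0$ such that all the spherical circles have radius at least $\kappa/h$. So the foot of each face is at distance at least $\kappa/h$ from the boundary of that face. Likewise, each tangency point is at distance at least $\kappa/h$ from the ends of its edge.

For large $h$ we have $|c|<\kappa/h$. Every face is then stable and every vertex is unstable with respect to $c$. Hence there are $f+v-2$ saddles, one on each edge. ∎

Lángi [6, Problem 1] asked whether every type has a Koebe realization whose centroid is exactly the centre of the sphere. That would have implied Theorem 3, but it is false.

**Proposition 6.** *No Koebe realization of the square pyramid has its centroid at the centre of the sphere.*

*Proof.* Let $\mathcal C$ be the cone in Lorentz space over the Koebe pyramid with vertices $\pm\sqrt2e_1$, $\pm\sqrt2e_2$ and $\sqrt2e_3$. Write $[\cdot,\cdot]$ for the Lorentz form. The Koebe realizations are the sections $\{y\in\mathcal C:[x,y]=1\}$, where $x$ is a unit timelike vector in the interior of the dual cone. The centre of the sphere is $x$.

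Put $\Phi(x)=\int_{\mathcal C}e^{-[x,y]}dy$. The centroid of the section is $-\frac14\nabla\log\Phi(x)$, with the gradient taken in the Lorentz form. It equals $x$ exactly when $x$ is a critical point of $\Phi$ on the unit hyperboloid.

Split $\mathcal C$ into two simplicial cones, and put $u_i=\sqrt2x_i/x_0$ and $N=2-|u|^2>0$. Up to a constant factor,
$$\Phi=\frac{N^2}{(1-u_1^2)(1-u_2^2)(1-u_3)},\qquad|u_1|,|u_2|<1,\quad u_3<1 .$$
At a critical point we have $N=4u_3(1-u_3)$. For $i=1,2$ we also have either $u_i=0$ or $N=2(1-u_i^2)$.

- If $u_1=u_2=0$, then $3u_3^2-4u_3+2=0$, which has no real root.
- If exactly one of $u_1,u_2$ is nonzero, its square equals $u_3^2$, and this forces $u_3=1$.
- If both are nonzero, then $u_3=0$, and so $N=0$.

All three cases are impossible. ∎
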